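\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\supp}{\mathrm{spt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Schr\"odinger bridges without uniqueness of potentials]{Large deviations for Schr\"odinger bridges without uniqueness of potentials}
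\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kato proved small-noise large deviations for Schr\"odinger bridges when the optimal transport potential is unique. We determine the dimensions in which this hypothesis can be removed. A weak large deviation principle holds for all marginals if and only if $d=1$, and a full principle holds for all compactly supported marginals if and only if $d\le 2$. In these cases we identify the potential that enters the rate function. For $d\ge3$, even the weak principle can fail for smooth densities with compact connected supports. The proofs combine conservation of mass across gaps in the supports with Sard's theorem in the plane and a Whitney-type construction in space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $\mu_0,\mu_1$ be probability measures on $\R^d$ with finite second moments and supports $\calX,\calY$, and suppose that $\mu_1$ has finite entropy. Let $R^\eps$ be the law on $E=C([0,1];\R^d)$ of Brownian motion with variance parameter $\eps$ and initial law $\mu_0$. The \emph{Schr\"odinger bridge} $P^\eps$ minimizes the entropy relative to $R^\eps$ among path measures with marginals $\mu_0,\mu_1$ at times $0,1$. As $\eps\downarrow0$, it concentrates on straight paths whose endpoints follow the optimal transport (OT) plan $\pi_o$ for the cost $c(x,y)=|x-y|^2/2$ \cite{Mikami,Leonard12}.

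Kato \cite[Theorem 3.1]{Kato} proved a weak-type large deviation principle (LDP) for this limit, with rate function
\[
I(h)=\frac12\int_0^1|\dot h(t)|^2\,dt-\psi^c(h(0))-\psi(h(1)),
\]
assuming that the OT potential $\psi$ is unique up to a constant. He obtained a full LDP when $\calX,\calY$ are compact and one of them is the closure of a connected open set. Uniqueness can fail as soon as each support has two components. It is then unclear whether an LDP holds and, if so, with which potential.

We answer the question of whether the LDP holds for \emph{every} pair of marginals as follows.
\begin{center}
\medskip
\begin{tabular}{l|ccc}
 & $d=1$ & $d=2$ & $d\ge3$\\ \hline
full LDP, both supports compact & yes & yes & no\\
weak LDP, arbitrary supports & yes & no & no
\end{tabular}
\medskip
\end{center}
Each ``no'' is witnessed by smooth densities for which no weak LDP holds with any rate function. For $d\ge3$ both supports can be compact and connected, and for $d=2$ either one can be compact. In the positive cases, the selected potential makes the two directions of crossing any gap equally costly, and it depends only on $\supp(\pi_o)$.

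Three further results hold in every dimension. A weak LDP always holds along subsequences. For compact supports, the full LDP holds under a covering condition that allows countably many components. If a support is unbounded, a full LDP never holds.

\subsection{Literature review}
The closest work is \cite{Kato}. It builds on the results of Bernton, Ghosal and Nutz \cite{BGN} and Nutz and Wiesel \cite{NW} for the static problem, entropic optimal transport (EOT). Nilsson and Nyquist \cite{NN1,NN2} treat other reference processes. To our knowledge, the matching bounds in this literature rely on uniqueness of the OT potential, on regularity conditions that play the same role, or on assumed convergence of the EOT potentials. For compact supports, \cite{NW} shows that this convergence holds along subsequences and is equivalent to the static LDP. For finite supports, it follows from the work of Cominetti and San Mart\'in \cite{CSM}. Our selection rule is a continuous version of the max-balancing of finite graphs introduced by Schneider and Schneider \cite{SS}.

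Uniqueness of OT potentials is studied in \cite{SHM,Ford}. Ford \cite{Ford} proves it when one support is rectifiably connected and the other is bounded, and asks whether connectedness is enough. For the quadratic cost and compact supports, we find that it is enough exactly when $d\le2$. This threshold comes from Sard's theorem for $C^{1,1}$ functions \cite{Bates}. The geometry of our three-dimensional example is adapted from Whitney's function that is nonconstant on a connected set of critical points \cite{Whitney}.

Gw\'o\'zd\'z has given two static counterexamples with specially designed costs. In \cite{G1} the upper bound fails on a noncompact closed set, and in \cite{G2} the EOT plans do not converge. Our examples also alternate between scales, as do \cite{G2} and earlier work on Gibbs states \cite{CH}. Here, however, the cost is quadratic, the plans converge, and the failure occurs on compact sets.

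\subsection{Organization}
Section \ref{sec:prelim} collects the known facts that we use and defines balanced potentials. The results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}.

\subsection{Notations and definitions}
The space $E$ carries the sup norm. For $h\in E$, write $e_{01}(h)=(h(0),h(1))$ and $h^\circ(t)=h(t)-(1-t)h(0)-th(1)$. We identify $E$ with $\R^{2d}\times E_0$, where $E_0=e_{01}^{-1}(0)$, through the homeomorphism $h\mapsto(e_{01}(h),h^\circ)$. Set $\|h\|_H^2=\int_0^1|\dot h|^2\,dt$ for absolutely continuous $h$, and $\|h\|_H=\infty$ otherwise. We write $\mathsf H^s$ for Hausdorff measure, $|A|$ for Lebesgue measure and $B(z,r)$ for an open ball. A set is \emph{rectifiably connected} if any two of its points are joined within it by a curve of finite length.

Given $\eps_k\downarrow0$, probability measures $P_k$ and a lower semicontinuous function $I\ge0$, consider the bounds
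\begin{align}
\liminf_{k}\eps_k\log P_k(A)&\ge-\inf_A I,\label{eq:lower}\\
\limsup_{k}\eps_k\log P_k(A)&\le-\inf_A I.\label{eq:upper}
\end{align}
A \emph{weak LDP} means \eqref{eq:lower} for open sets and \eqref{eq:upper} for compact sets. A \emph{full LDP} also requires \eqref{eq:upper} for closed sets. The rate function $I$ is \emph{good} if its sublevel sets are compact.

\section{Preliminaries}\label{sec:prelim}

\subsection{EOT and Schr\"odinger bridges}
The following assumption, also made in \cite{Kato}, ensures that $P^\eps$ exists and that $\pi_o$ is unique.

\begin{assumption}\label{asp}
The marginals have finite second moments, and $\mu_1$ has a Lebesgue density $\rho$ with $\int\rho\log\rho<\infty$.
\end{assumption}

The EOT plan $\pi_\eps$ minimizes $\int c\,d\pi+\eps\mathcal H(\pi|\mu_0\otimes\mu_1)$ over couplings of $\mu_0$ and $\mu_1$, where $\mathcal H$ is the relative entropy. Let $R^{\eps,0}$ be the law on $E_0$ of $\sqrt\eps$ times a standard Brownian bridge. We use the following known facts.
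\begin{enumerate}
\item[(F1)] $\pi_\eps$ is the unique coupling with a density $e^{(\varphi_\eps(x)+\psi_\eps(y)-c(x,y))/\eps}$ with respect to $\mu_0\otimes\mu_1$ for some integrable $\varphi_\eps,\psi_\eps$, the \emph{EOT potentials} \cite{Leonard14,NW}.
\item[(F2)] $P^\eps=\pi_\eps\otimes R^{\eps,0}$ on $\R^{2d}\times E_0$ \cite{Leonard14}; see also \cite[Section 2.1]{Kato}.
\item[(F3)] $\pi_\eps\to\pi_o$ weakly as $\eps\downarrow0$ \cite[Proposition 3.2]{BGN}.
\item[(F4)] For fixed $\eps$, the map $(\mu_0,\mu_1)\mapsto\pi_\eps$ is weakly continuous on marginals with finite second moments \cite[Theorem 1.4]{GNB}.
\item[(F5)] For any $\eps_k\downarrow0$, the laws $R^{\eps_k,0}$ are exponentially tight and satisfy a full LDP with good rate function $\|\cdot\|_H^2/2$. This is Schilder's theorem with the contraction principle \cite{DZ}.
\end{enumerate}

\subsection{OT potentials}
Let $\Gamma=\supp(\pi_o)$, and let $\calX_o,\calY_o$ be its projections. They have full measure, and they equal $\calX,\calY$ when both supports are compact.

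A \emph{dual pair} consists of upper semicontinuous functions $\varphi,\psi:\R^d\to[-\infty,\infty)$, equal to $-\infty$ outside $\calX$ and $\calY$ respectively, such that
\[
\Phi(x,y)=c(x,y)-\varphi(x)-\psi(y)
\]
is nonnegative and vanishes on $\Gamma$. We call $\Phi$ a \emph{slack}, and associate with it the rate function
\[
I_\Phi(h)=\frac{\|h\|_H^2}{2}-\varphi(h(0))-\psi(h(1))=\Phi(e_{01}(h))+\frac{\|h^\circ\|_H^2}{2}.
\]
The definition gives
\begin{equation}\label{eq:conj}
\varphi(x)=\min_{y\in\calY_o}\{c(x,y)-\psi(y)\},\qquad x\in\calX_o,
\end{equation}
and a symmetric formula for $\psi$. It also gives
\begin{equation}\label{eq:two}
\Phi(x,y')+\Phi(x',y)=(x-x')\cdot(y-y'),\qquad (x,y),(x',y')\in\Gamma.
\end{equation}
Both $\varphi$ and $\psi$ are bounded above by quadratic functions and their sum is $c$ on $\Gamma$, so they are integrable and solve the dual OT problem. On $\calX_o\times\calY_o$ they agree with $(\varphi^{cc},\varphi^c)$, where $\varphi^c(y)=\inf_{x\in\calX}\{c(x,y)-\varphi(x)\}$ is an OT potential in the sense of \cite{Kato}.

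Now let $\calX,\calY$ be compact. By \eqref{eq:conj}, $\varphi$ and $\psi$ are Lipschitz on $\calX$ and $\calY$. A \emph{cut} is a pair of partitions $\calX=\calX_+\cup\calX_-$ and $\calY=\calY_+\cup\calY_-$ into nonempty closed sets such that $\Gamma\subset(\calX_+\times\calY_+)\cup(\calX_-\times\calY_-)$. A slack is \emph{balanced} if
\[
\min_{\calX_+\times\calY_-}\Phi=\min_{\calX_-\times\calY_+}\Phi\qquad\text{for every cut.}
\]

\section{Main results}\label{sec:main}

We begin with a statement that needs no condition on the supports or the potentials.

\begin{theorem}[LDP along subsequences]\label{thm:sub}
Under Assumption \ref{asp}, every sequence $\eps_k\downarrow0$ has a subsequence along which, for some slack $\Phi$, the bridges $P^{\eps_k}$ satisfy the following with $I=I_\Phi$:
\begin{enumerate}
\item[(i)] the lower bound \eqref{eq:lower} for every open $A\subset E$;
\item[(ii)] the upper bound \eqref{eq:upper} for every closed $A\subset E$ with $e_{01}(A)$ bounded.
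\end{enumerate}
\end{theorem}

If the OT potential is unique on $\calY_o$, then all slacks agree on $\calX_o\times\calY_o$. For subsets of $e_{01}^{-1}(\calX_o\times\calY_o)$ the bounds then hold along the whole sequence, which recovers \cite[Theorem 3.1]{Kato}.

Our main positive result removes the uniqueness hypothesis. To state it for $d=1$, note that $\Gamma$ is then a closed monotone subset of the plane. Hence $\Gamma=\{(x(s),y(s)):s\in Z\}$, where $Z\subset\R$ is closed, $x(s)+y(s)=s$, and $x(\cdot),y(\cdot)$ are nondecreasing. We extend both functions affinely across the bounded components of $\R\setminus Z$. For $d\ge3$ we use the following covering condition.
\begin{enumerate}
\item[(C)] Up to an $\mathsf H^2$-null set, $\Gamma$ is covered by countably many sets of the form $A\times\R^d$ with $A\subset\calX$, or $\R^d\times A$ with $A\subset\calY$, where each $A$ is the closure of a rectifiably connected set.
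\end{enumerate}
For example, (C) holds if one support is countable, or is a countable union of closures of connected open sets.

\begin{theorem}[LDP without uniqueness]\label{thm:main}
Let Assumption \ref{asp} hold.
\begin{enumerate}
\item[(a)] If $d=1$, there is a slack $\Phi_*$ for which {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:sub} hold along every sequence $\eps_k\downarrow0$. It is the only slack satisfying
\begin{equation}\label{eq:1d}
\Phi_*(x(s),y(t))=\int_s^t\big(x(r)-x(s)\big)\,dy(r),\qquad s,t\in Z.
\end{equation}
\item[(b)] Let $\calX,\calY$ be compact, and suppose that $d\le2$ or that {\rm(C)} holds. Then there is exactly one balanced slack $\Phi_*$. Along every sequence $\eps_k\downarrow0$, the bridges satisfy a full LDP with good rate function $I_{\Phi_*}$.
\end{enumerate}
\end{theorem}

Both restrictions on the dimension are sharp.

\begin{theorem}[Failure of the LDP]\label{thm:fail}
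Fix any sequence $\eps_k\downarrow0$. In each of the following settings there are marginals with bounded $C^\infty$ densities, satisfying Assumption \ref{asp}, for which $\{P^{\eps_k}\}$ satisfies no weak LDP:
\begin{enumerate}
\item[(a)] $d\ge3$, with $\calX$ and $\calY$ both compact and connected;
\item[(b)] $d=2$, with a prescribed one of $\calX,\calY$ compact.
\end{enumerate}
\end{theorem}

Unbounded supports are known to rule out exponential tightness \cite{NW,Kato}. This leaves open a full LDP with a rate function that is not good. On path space, that never happens either.

\begin{proposition}[Necessity of compact supports]\label{prop:full}
Let Assumption \ref{asp} hold. If $\calX$ or $\calY$ is unbounded, there is no sequence $\eps_k\downarrow0$ along which the bridges satisfy a full LDP.
\end{proposition}

Thus, for $d\le2$, \emph{the Schr\"odinger bridges satisfy a full LDP if and only if both marginals are compactly supported}. The proofs also have consequences for the static problem.

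\begin{corollary}[EOT and OT potentials]\label{cor}
In the setting of Theorem \ref{thm:main}(b), the continuous versions of the EOT potentials satisfy $c-\varphi_\eps-\psi_\eps\to\Phi_*$ uniformly on $\calX\times\calY$. If $d\le2$ and one of the two compact supports is connected, the OT potential is unique up to a constant. For the marginals of Theorem \ref{thm:fail}(a), both the uniform convergence and the uniqueness fail.
\end{corollary}

The last assertion gives a negative answer to Open problem 2 in \cite{Ford}.

\begin{remark}[On condition (C)]\label{rem:C}
Our example in $\R^3$ satisfies (C) with an exceptional set of \emph{finite} $\mathsf H^2$-measure. So the words ``$\mathsf H^2$-null'' cannot be weakened to ``$\mathsf H^2$-finite''.
\end{remark}

\begin{example}[Two atoms]
Let $d=1$ and $\mu_0=(\delta_{-1}+\delta_1)/2$. Let $\calY=(-\infty,a]\cup[b,\infty)$ with $a<b$, each half-line having mass $1/2$. For every $m\in[a,b]$ there is a slack with $\Phi(-1,y)=2(y-m)$ for $y\ge b$. By \eqref{eq:1d}, the bridges select $m=(a+b)/2$, whatever the density of $\mu_1$.
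\end{example}

\section{Proofs for Section \ref{sec:main}}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:sub}}

\underline{Step 1}. Pass to a subsequence along which
\[
L(U,V)=-\lim_k\eps_k\log\pi_{\eps_k}(U\times V)\in[0,\infty]
\]
exists for all open balls $U,V\subset\R^d$ with rational centers and radii. By \cite[Theorem 4.1.11]{DZ}, existence of these limits on a base of the topology implies a weak LDP for $\pi_{\eps_k}$ with rate function
\[
\Phi(x,y)=\sup\{L(U,V):x\in U,\ y\in V\}.
\]
Clearly $\Phi=\infty$ outside $\calX\times\calY$, and (F3) gives $\Phi=0$ on $\Gamma$.

To see that $\Phi$ is a slack, we use the two-point case of the cyclical invariance of \cite{BGN}. Put $\Delta=c(x,y)+c(x',y')-c(x,y')-c(x',y)$. By (F1),
\begin{equation}\label{eq:swap}
\pi_\eps(dx,dy)\,\pi_\eps(dx',dy')=e^{-\Delta/\eps}\,\pi_\eps(dx,dy')\,\pi_\eps(dx',dy).
\end{equation}
Fix $x,y,x',y'$ and $\delta>0$. For small enough rational balls $U,V,U',V'$ containing these points, the quantities $L(U,V)+L(U',V')$ and $L(U,V')+L(U',V)+\Delta$ are therefore both infinite or differ by at most $\delta$. Since $L$ increases as the balls shrink,
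\[
\Phi(x,y)+\Phi(x',y')=\Phi(x,y')+\Phi(x',y)+\Delta.
\]
Taking a fixed $(x',y')\in\Gamma$ shows that $\Phi$ is the slack of the dual pair
\[
\varphi(x)=c(x,y')-\Phi(x,y'),\qquad \psi(y)=c(x',y)-c(x',y')-\Phi(x',y).
\]

\underline{Step 2}. We pass to paths using (F2) and (F5). The lower bound follows by taking product neighborhoods in $\R^{2d}\times E_0$.

Let $A$ be compact and $r<\inf_AI_\Phi$. By lower semicontinuity, each point of $A$ has a neighborhood $B\times B'$, a product of closed balls, with $\inf_B\Phi+\inf_{B'}\|\cdot\|_H^2/2>r$. As $B$ is compact, $\limsup_k\eps_k\log P^{\eps_k}(B\times B')\le-r$. A finite cover gives \eqref{eq:upper} for $A$.

If $A$ is closed and $e_{01}(A)$ is bounded, then $A\cap(\R^{2d}\times\calK)$ is compact for every compact $\calK\subset E_0$. The rest of $A$ has probability at most $R^{\eps_k,0}(E_0\setminus\calK)$, so exponential tightness gives (ii). \qed

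\medskip
Call a slack a \emph{limit slack} if it is the rate function of a weak LDP for $\pi_{\eps_k}$ along some sequence $\eps_k\downarrow0$. If there is only one limit slack, then the usual subsequence argument gives (i) and (ii) along every sequence.

\subsection{Proof of Theorem \ref{thm:main}(a)}
Let $\Phi$ be a limit slack with dual pair $(\varphi,\psi)$. For $s<t$ in $Z$, set
\[
\Delta_{st}=(x(t)-x(s))(y(t)-y(s))\le(t-s)^2.
\]

\underline{Step 1}. Suppose $(s,t)$ is a component of $\R\setminus Z$. Write $(x,y)$ and $(x',y')$ for the points of $\Gamma$ with parameters $s$ and $t$. We claim that $\Phi(x,y')=\Delta_{st}/2$. By \eqref{eq:two}, we may assume $x<x'$ and $y<y'$.

The set $\Gamma$ lies in the union of $(-\infty,x]\times(-\infty,y]$ and $[x',\infty)\times[y',\infty)$. Thus $\mu_0((-\infty,x])=\mu_1((-\infty,y])$, and the intervals $(x,x')$ and $(y,y')$ are null for $\mu_0$ and $\mu_1$ respectively. It follows that
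\[
q_\eps:=\pi_\eps\big((-\infty,x]\times[y',\infty)\big)=\pi_\eps\big([x',\infty)\times(-\infty,y]\big).
\]
On the product of these two quadrants, the quantity $\Delta$ in \eqref{eq:swap} is at least $\Delta_{st}$. Hence $q_\eps^2\le e^{-\Delta_{st}/\eps}$. The open set $(-\infty,x')\times(y,\infty)$ contains $(x,y')$ and has mass $q_\eps$, so the LDP lower bound gives $\Phi(x,y')\ge\Delta_{st}/2$. In the same way $\Phi(x',y)\ge\Delta_{st}/2$. By \eqref{eq:two}, both are equalities.

\underline{Step 2}. Fix $s_0\in Z$, and for $s\in Z$ put $f(s)=y(s)^2/2-\psi(y(s))-\int_{s_0}^sx(r)\,dy(r)$. Since $\Phi(x(s),y(s))=0$,
\[
f(t)-f(s)=\Phi(x(s),y(t))-\int_s^t\big(x(r)-x(s)\big)\,dy(r),\qquad s,t\in Z.
\]
For $s<t$, both terms on the right lie in $[0,\Delta_{st}]$, so $|f(t)-f(s)|\le(t-s)^2$. If $(s,t)$ is a component of $\R\setminus Z$, both terms equal $\Delta_{st}/2$, and we extend $f$ to be constant on $[s,t]$. The inequality $|f(t)-f(s)|\le(t-s)^2$ then holds on the convex hull of $Z$, as one sees by passing to the first and last points of $Z\cap[s,t]$. Hence $f$ is constant, and $\Phi$ satisfies \eqref{eq:1d}.

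\underline{Step 3}. It remains to show that \eqref{eq:1d} determines a slack everywhere. It determines $(\varphi,\psi)$ on $\calX_o\times\calY_o$, up to adding opposite constants. Let $\bar\varphi(x)=\inf_{y\in\calY_o}\{c(x,y)-\psi(y)\}$. Then $\varphi\le\bar\varphi$, with equality on $\calX_o$. The function $x^2/2-\bar\varphi(x)$ is convex and lower semicontinuous on $\R$, and finite on $\calX_o$. It is therefore continuous, with values in $(-\infty,\infty]$, on the closed convex hull of $\calX_o$. Since $\calX_o$ is dense in $\calX$ and $\varphi$ is upper semicontinuous, $\varphi=\bar\varphi$ on $\calX$. The same argument applies to $\psi$. So there is only one limit slack. \qed

\subsection{Proof of Theorem \ref{thm:main}(b)}
In this subsection $\calX$ and $\calY$ are compact.

\begin{lemma}\label{lem:bal}
Every limit slack is balanced.
\end{lemma}

\begin{proof}
For any cut, $\mu_0(\calX_+)=\pi_o(\calX_+\times\calY_+)=\mu_1(\calY_+)$. Hence every coupling gives the same mass to $\calX_+\times\calY_-$ and to $\calX_-\times\calY_+$. Each of these sets $A$ is compact and relatively open in $\calX\times\calY$, so $\eps_k\log\pi_{\eps_k}(A)\to-\min_A\Phi$.
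\end{proof}

Let $\Phi,\tilde\Phi$ be two slacks. Set $f_0=\tilde\varphi-\varphi$ on $\calX$ and $f_1=\psi-\tilde\psi$ on $\calY$, so that
\begin{equation}\label{eq:diff}
\Phi(x,y)-\tilde\Phi(x,y)=f_0(x)-f_1(y).
\end{equation}
These functions are continuous, and $f_0(x)=f_1(y)$ on $\Gamma$. In particular they have the same compact range $\calR$.

\begin{lemma}[Differences of potentials]\label{lem:diff}\leavevmode
\begin{enumerate}
\item[(i)] If $\Phi$ and $\tilde\Phi$ are both balanced, then $\calR$ is an interval.
\item[(ii)] Each of $f_0,f_1$ is constant on the closure of any rectifiably connected subset of its domain.
\item[(iii)] If $d\le2$ or {\rm(C)} holds, then $|\calR|=0$.
\end{enumerate}
\end{lemma}

Part (ii) is essentially due to Ford \cite{Ford}, and the planar case of (iii) is a form of the $C^{1,1}$ Sard theorem \cite{Bates}. We include short proofs.

\begin{proof}
(i). Suppose $t\notin\calR$ and $\min\calR<t<\max\calR$. The sets $\calX_+=\{f_0>t\}$ and $\calY_+=\{f_1>t\}$, with their complements, form a cut. By \eqref{eq:diff}, $\Phi>\tilde\Phi$ on $\calX_+\times\calY_-$ and $\Phi<\tilde\Phi$ on $\calX_-\times\calY_+$. So the two slacks cannot both be balanced.

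(ii). Let $(x,y),(x',y')\in\Gamma$. By \eqref{eq:two}, both $\Phi(x,y')$ and $\tilde\Phi(x,y')$ lie in $[0,(x-x')\cdot(y-y')]$. Hence
\begin{equation}\label{eq:quad}
|f_0(x)-f_0(x')|\le(x-x')\cdot(y-y').
\end{equation}
Let $N\subset\calX$ be the image of a curve of finite length. Cover $\calY$ by finitely many closed sets $B_i$ of diameter at most $\delta$. The compact sets $\{x\in N:(x,y)\in\Gamma\text{ for some }y\in B_i\}$ cover $N$, and $f_0$ is $\delta$-Lipschitz on each of them. Making them disjoint, we get $|f_0(N)|\le\delta\,\mathsf H^1(N)$. As $\delta$ is arbitrary, the interval $f_0(N)$ is a point. Continuity gives the claim for $f_0$, and the case of $f_1$ is symmetric.

(iii). By \eqref{eq:quad}, the map $(x,y)\mapsto f_0(x)$ sends $\mathsf H^2$-null subsets of $\Gamma$ to Lebesgue null sets. Together with (ii), this proves the claim under (C).

Let $d\le2$, and regard $Z=\{x+y:(x,y)\in\Gamma\}$ as a compact subset of $\R^2$. By \eqref{eq:quad}, $f(x+y)=f_0(x)$ defines a function on $Z$ with range $\calR$ and $|f(s)-f(s')|\le|s-s'|^2$. Let $Z_h$ be the closed $2h$-neighborhood of $Z$. Fix an integer $m$, take the closed squares of a grid of mesh $h$ that meet $Z$, and divide each into $m^2$ equal subsquares. Call a square \emph{full} if all its subsquares meet $Z$.

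In a full square, any two points of $Z$ are joined by at most $2m$ steps in $Z$ of length at most $\sqrt5h/m$. So $f$ oscillates by at most $10h^2/m$ there. There are at most $|Z_h|/h^2$ full squares. Every other square has a subsquare inside $Z_h\setminus Z$, so there are at most $m^2|Z_h\setminus Z|/h^2$ of them. On each, $f$ oscillates by at most $2h^2$. Therefore
\[
|\calR|\le\frac{10}{m}|Z_h|+2m^2|Z_h\setminus Z|.
\]
Since $Z$ is compact, $|Z_h\setminus Z|\to0$ as $h\downarrow0$. Let $h\downarrow0$ and then $m\to\infty$.
\end{proof}

Limit slacks exist by Step 1 of the proof of Theorem \ref{thm:sub}, and they are balanced by Lemma \ref{lem:bal}. For two balanced slacks, Lemma \ref{lem:diff} shows that $\calR$ is a point, so the slacks coincide by \eqref{eq:diff}. Thus there is exactly one balanced slack $\Phi_*$, and it is the only limit slack. The upper bound holds for all closed sets because $P^\eps$ is concentrated on $e_{01}^{-1}(\calX\times\calY)$. The rate function is good by (F5) and compactness of $\calX\times\calY$. \qed

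\subsection{An oscillation lemma}
Both counterexamples use increasing supports $K_n$ whose selected potentials alternate with the parity of $n$. We give the successive stages such small masses that, at a suitable noise level, only the first $n$ of them matter.

Let $\Omega\subset\R^d$ be open and convex, and let $g\in C^1(\Omega)$ be strongly convex. Put
\[
T=\nabla g,\qquad D_g(y,y')=g(y')-g(y)-T(y)\cdot(y'-y).
\]
Let $K_1\subset K_2\subset\cdots$ be compact subsets of $\Omega$, near each of which $g$ is $C^\infty$. Assume that each $K_n$ has finitely many components, each the closure of a connected open set. Let $w:\bigcup_nK_n\to[0,1]$ be constant on every component of every $K_n$, with $w(p)=0$ and $w(q)=1$ for two interior points $p,q$ of $K_1$. For some $\eta>0$, set
\[
D_n(y,y')=D_g(y,y')+(-1)^n\eta\,\big(w(y')-w(y)\big),\qquad y,y'\in K_n.
\]

\begin{lemma}\label{lem:osc}
Suppose that for every $n$ there is a number $\tau_n$ with the following properties.
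\begin{enumerate}
\item[(A)] For every partition of $K_n$ into closed sets $A\ni p$ and $B\ni q$, one has $\min_{A\times B}D_n\le\tau_n$.
\item[(B)] If $y,y'$ lie in different components of $K_n$ and $D_n(y,y')\le\tau_n$, then $D_n(y,y')=D_n(y',y)$.
\end{enumerate}
Then, given $\eps_k\downarrow0$, there is a probability measure $\mu_1$ on $\bigcup_nK_n$, with support $\overline{\bigcup_nK_n}$, such that $\mu_1$ and $\mu_0=T_\#\mu_1$ have bounded $C^\infty$ densities and finite second moments, and
\begin{equation}\label{eq:osc}
\limsup_k\eps_k\log\pi_{\eps_k}(C)>\liminf_k\eps_k\log\pi_{\eps_k}(O)
\end{equation}
for some compact set $C$ and open set $O\supset C$.
\end{lemma}

\begin{proof}
\underline{Step 1}. Fix $n$, and consider marginals $(T_\#\nu,\nu)$, where $\nu$ has a bounded density and support $K_n$. Since $g$ is convex, $\Gamma=\{(Ty,y):y\in K_n\}$. The function $(Ty,y')\mapsto D_g(y,y')$ is a slack, corresponding to $\psi=|\cdot|^2/2-g$. By \eqref{eq:diff} and Lemma \ref{lem:diff}(ii), any limit slack has the form
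\[
\Phi(Ty,y')=D_n(y,y')+v(y')-v(y),
\]
with $v$ constant on the components of $K_n$.

We claim that $v(p)=v(q)$. If not, choose $t\notin v(K_n)$ between these two values, and split $K_n$ into $A\ni p$ and $B\ni q$ according to the sign of $v-t$. Applying (A) and (B) to a minimizing pair gives $\min_{B\times A}D_n\le\min_{A\times B}D_n\le\tau_n$. A second application of (B) shows that the two minima are equal. But $v(y')-v(y)$ has one strict sign on $A\times B$ and the opposite sign on $B\times A$. So $\Phi$ is not balanced across the cut formed by $TA,TB$ and $A,B$. This contradicts Lemma \ref{lem:bal} and proves the claim.

Let $\kappa=D_g(p,q)$. Choose open balls $U,V\subset K_1$ around $p,q$ with $|D_g-\kappa|<\eta/4$ on $U\times V$. Choose open balls $O',O$ centered at $(Tp,q)$ with $\overline{O'}\subset O$ and $\overline O\subset T(U)\times V$. These choices do not depend on $n$ or $\nu$. By the claim, every limit slack is within $\eta/4$ of $\kappa+(-1)^n\eta$ on $\overline O$. Hence, for all sufficiently small $\eps$,
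\begin{equation}\label{eq:parity}
\begin{aligned}
\pi_\eps(O')&>e^{-(\kappa-\eta/2)/\eps}&&\text{if $n$ is odd},\\
\pi_\eps(\overline O)&<e^{-(\kappa+\eta/2)/\eps}&&\text{if $n$ is even}.
\end{aligned}
\end{equation}

\underline{Step 2}. Let $\rho_n$ be a $C^\infty$ probability density with support $K_n$. Since $T$ is a diffeomorphism near $K_n$, its image under $T$ has a density $\tilde\rho_n\in C_c^\infty(\R^d)$. Let $M_n$ be the sum of the $C^n$ norms and second moments of $\rho_n$ and $\tilde\rho_n$.

We choose weights $a_n>0$ inductively, starting from $a_1=1$. Given $a_1,\dots,a_n$, let $\nu_n$ have density proportional to $\sum_{m\le n}a_m\rho_m$. By Step 1, there is $k_n>k_{n-1}$ such that \eqref{eq:parity} holds for $(T_\#\nu_n,\nu_n)$ at $\eps=\eps_{k_n}$. By (F4) and the portmanteau theorem, there is $\delta_n>0$ such that it still holds, at this $\eps$, for all marginals with finite second moments within total variation distance $\delta_n$ of these. Choose $a_{n+1}>0$ with
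\[
a_{n+1}\le2^{-n-1}\min\{\delta_1,\dots,\delta_n,1/M_{n+1}\}.
\]
Let $\mu_1$ have density proportional to $\sum_ma_m\rho_m$. Then $\mu_1$ and $\mu_0=T_\#\mu_1$ have the stated regularity, and they are within $\sum_{m>n}a_m\le\delta_n$ of $\nu_n$ and $T_\#\nu_n$. So their EOT plans satisfy \eqref{eq:parity} at $\eps_{k_n}$ for every $n$. This gives \eqref{eq:osc} with $C=\overline{O'}$.
\end{proof}

These marginals satisfy Assumption \ref{asp}, because their densities are bounded. Moreover, \eqref{eq:osc} excludes a weak LDP for the bridges. Indeed, by (F5) there is a compact $\calK\subset E_0$ with $R^{\eps_k,0}(\calK)\to1$. By (F2), a weak LDP with rate function $I$ would give
\[
\limsup_k\eps_k\log\pi_{\eps_k}(C)\le-\inf_{C\times\calK}I\le-\inf_{O\times E_0}I\le\liminf_k\eps_k\log\pi_{\eps_k}(O).
\]

\subsection{Proof of Theorem \ref{thm:fail}(a)}
We first take $d=3$. The set $K_n$ will have $8^{n+1}$ gaps with width of order $8^{-n/2}$. Each gap shifts the selected potential by an amount of order $8^{-n}$, so the total shift does not decay.

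\underline{Step 1: the template}. Let $Q=[0,1]^3$, let $p,q$ be the centers of two opposite faces, and put $\lambda=8^{-1/2}$. Since $\lambda<1/2$, there are maps $S_i(y)=\lambda y+b_i$, $0\le i\le7$, such that the cubes $S_iQ$ are disjoint and lie in the interior of $Q$. Let $G=\mathrm{int}(Q)\setminus\bigcup_iS_iQ$.

Choose disjoint polygonal arcs $\Lambda_0,\dots,\Lambda_8$, lying in $G$ except for their endpoints. Here $\Lambda_0$ joins $p$ to $S_0p$, the arc $\Lambda_i$ joins $S_{i-1}q$ to $S_ip$ for $1\le i\le7$, and $\Lambda_8$ joins $S_7q$ to $q$. Next choose disjoint polygonal arcs $\Xi_0,\dots,\Xi_7\subset G$, where $\Xi_l$ joins $\Lambda_l$ to $\Lambda_{l+1}$ and meets $\bigcup_i\Lambda_i$ only at its endpoints. These choices are possible because removing finitely many segments does not disconnect a connected open subset of $\R^3$. Pick $z_l\in\Xi_l$ and $r>0$ so that the balls $B(z_l,3r)$ are disjoint subsets of $G$, each meeting the union of all the arcs in a diameter contained in $\Xi_l$.

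For $0<\theta<r/2$, delete from each $\Xi_l$ the open segment of length $3\theta$ centered at $z_l$. Let $F_i$ be the union of $\Lambda_i$ and the remaining parts of the $\Xi$'s attached to it. There is $\delta>0$, independent of $\theta$, that bounds from below the distance between
\begin{enumerate}
\item[(S1)] $S_iQ$ and $S_jQ$, for $i\ne j$;
\item[(S2)] $F_i$ and $S_lS_jQ$;
\item[(S3)] $F_i$ and $S_lF_j$, unless $(i,j)=(l,0)$ or $(l+1,8)$;
\item[(S4)] points $y\in F_i$ and $y'\in F_j$ with $i<j$, unless $j=i+1$ and $y,y'\in B(z_i,r)$.
\end{enumerate}
To see this, enlarge the $F_i$ by extending the cut arcs up to the points $z_l$. Each item then describes a compact set of pairs, independent of $\theta$, that avoids the diagonal. In the exceptional case of (S4), we have $|y-y'|\ge3\theta$. Now fix $\theta<\min\{r/2,\delta/5\}$, and let $V_i$ be the closed $\theta$-neighborhood of $F_i$.

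\underline{Step 2: the sets $K_n$}. For a word $\alpha\in\{0,\dots,7\}^m$ of length $|\alpha|=m\ge0$, let $S_\alpha=S_{\alpha_1}\circ\dots\circ S_{\alpha_m}$. Call $S_\alpha V_i$ a \emph{piece}, and give it the label
\[
\sum_{j=1}^m\alpha_j8^{-j}+i\,8^{-m-1}.
\]
The exceptional pairs in (S3) have equal labels.

Let $y,y'$ lie in pieces with different labels. Let $\gamma$ be the longest common prefix of their words, and let $m=|\gamma|$. Applying $S_\gamma^{-1}$ and using (S1)--(S4), we obtain:
\begin{enumerate}
\item[($*$)] $|y-y'|\ge\theta\lambda^m$. If $|y-y'|\le2\theta\lambda^m$, then the two pieces are $S_\gamma V_l$ and $S_\gamma V_{l+1}$ for some $l$, and $y,y'\in S_\gamma B(z_l,2r)$.
\end{enumerate}
In particular, the label is a well-defined function $w$ on the union of all pieces, with $w(p)=0$ and $w(q)=1$. The two labels differ by at most $8^{-m}=\lambda^{2m}$, so
\begin{equation}\label{eq:w}
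|w(y)-w(y')|\le\theta^{-2}|y-y'|^2.
\end{equation}

Let $K_n$ be the union of the pieces with $|\alpha|\le n$. The interior of a piece $S_\alpha S_lV_0$ meets that of $S_\alpha V_l$, and the interior of $S_\alpha S_lV_8$ meets that of $S_\alpha V_{l+1}$. The pieces not of these two forms have distinct labels, by uniqueness of finite base-$8$ expansions. So the components of $K_n$ are the level sets of $w$ at the values $j8^{-n-1}$, $0\le j\le8^{n+1}$, and each is the closure of a connected open set.

\underline{Step 3: the convex function}. Choose $\chi\in C_c^\infty(G)$ that, for every $l$, equals $1/8$ near $V_l\cap\overline{B(z_l,2r)}$ and $0$ near $V_{l+1}\cap\overline{B(z_l,2r)}$. Set
\[
u=\sum_\alpha(-1)^{|\alpha|}8^{-|\alpha|}\,\chi\circ S_\alpha^{-1}.
\]
The terms are supported in the disjoint sets $S_\alpha G$. Since $8\lambda^2=1$, their Hessians are bounded by $M=\sup\|\nabla^2\chi\|$. The series converges in $C^1$, so $\nabla u$ is $M$-Lipschitz. Also, $u$ is smooth outside the Cantor set $\mathcal C=\bigcap_m\bigcup_{|\alpha|=m}S_\alpha Q$, which meets no piece by (S1) and (S2).

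Take $\eta>0$ with $\eta(M+\theta^{-2})\le1/4$, and let $g=|\cdot|^2/2+\eta u$ on $\Omega=\R^3$. Then $g$ is strongly convex, and \eqref{eq:w} gives
\begin{equation}\label{eq:coer}
D_n(y,y')\ge|y-y'|^2/4.
\end{equation}
Let $|\alpha|=n$. On $S_\alpha\big((V_l\cup V_{l+1})\cap B(z_l,2r)\big)$ we have $\nabla u=0$. On passing from the first piece to the second within this set, $w$ increases by $8^{-n-1}$ and $(-1)^nu$ decreases by the same amount. Therefore
\begin{equation}\label{eq:sym}
D_n(y,y')=|y-y'|^2/2\qquad\text{for }y,y'\in S_\alpha\big((V_l\cup V_{l+1})\cap B(z_l,2r)\big).
\end{equation}

\underline{Step 4: conclusion}. Put $\tau_n=\theta^2\lambda^{2n}/2$. A partition as in (A) separates two consecutive labels, and hence two pieces $S_\alpha V_l$ and $S_\alpha V_{l+1}$ with $|\alpha|=n$. These contain points of $S_\alpha B(z_l,2r)$ at distance $\theta\lambda^n$, so (A) follows from \eqref{eq:sym}. In the situation of (B), \eqref{eq:coer} gives $|y-y'|\le\sqrt2\,\theta\lambda^n<\theta\lambda^{n-1}$. By ($*$), $m=n$ and \eqref{eq:sym} applies, which proves (B). So Lemma \ref{lem:osc} yields marginals with no weak LDP.

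Consecutive components of $K_n$ are within distance $\theta\lambda^n$ of each other. Hence the compact set $\calY=\overline{\bigcup_nK_n}$ cannot be split into two nonempty parts at positive distance. It is thus connected, and so is $\calX=T(\calY)$. Moreover, $\calY\subset\mathcal C\cup\bigcup_nK_n$, the map $T$ is Lipschitz, and $\mathsf H^2(\mathcal C)<\infty$ because $8\lambda^2=1$. This justifies Remark \ref{rem:C}.

For $d>3$, take the product of each marginal with one fixed smooth density whose support is a closed ball $\overline B\subset\R^{d-3}$. By (F1), the new EOT plan is a product of EOT plans. So \eqref{eq:osc} holds for $C\times\overline B\times\overline B$ and $O\times\R^{2(d-3)}$, after reordering coordinates. \qed

\subsection{Proof of Theorem \ref{thm:fail}(b)}
Here $K_n$ is a ladder with $n$ broken rungs.

\underline{Step 1: construction}. Let $\Omega=(0,1)\times(-3,3)$ and $N_n=16^n$. Consider the disjoint strips $\Sigma_n=[4^{-n},3\cdot4^{-n}]\times(-3,3)$, $n\ge1$, and set
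\begin{align*}
L_n&=\big[\tfrac32 4^{-n},\tfrac52 4^{-n}\big]\times\big\{t\in[0,1]:\dist(N_nt,\mathbb Z)\le\tfrac25\big\},\\
K_n&=\Big(\big[\tfrac32 4^{-n},\tfrac34\big]\times\big([-1,0]\cup[1,2]\big)\Big)\cup L_1\cup\dots\cup L_n.
\end{align*}
Let $w=0$ on the lower rail, $w=1$ on the upper rail, and $w=j/N_n$ on the block of the rung $L_n$ where $|N_ny_2-j|\le2/5$. Take $p=(1/2,-1/2)$ and $q=(1/2,3/2)$.

Choose a smooth function $a\ge16$ on $(0,1)$ with $a=N_n$ on $[4^{-n},3\cdot4^{-n}]$. Let $b''=a+(a')^2+(a'')^2$, and put $g_0(y)=a(y_1)y_2^2/2+b(y_1)$. The diagonal entries of $\nabla^2g_0-\Id$ are at least $(a')^2$ and $15$, and the off-diagonal entry is at most $3|a'|$ in absolute value. So $\nabla^2g_0\ge\Id$ on $\Omega$. On $\Sigma_n$ we have $\nabla^2g_0=N_n\Id$.

Let $\chi$ be smooth and $1$-periodic, equal to $1$ on $[1/5,2/5]$ and to $0$ on $[3/5,4/5]$. Let $\beta\in C_c^\infty((1,3))$ equal $1$ on $[3/2,5/2]$. Define
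\[
u(y)=\sum_{n\ge1}(-1)^nN_n^{-1}\beta(4^ny_1)\chi(N_ny_2),\qquad g=g_0+\eta u.
\]
The function $u$ vanishes outside the strips, and $\|\nabla^2u\|\le MN_n$ on $\Sigma_n$ for a constant $M$. Fix $0<\eta\le\min\{1/(2M),1/200\}$. Then $\nabla^2g\ge\Id$ on $\Omega$, and $\nabla^2g\ge(N_n/2)\Id$ on $\Sigma_n$.

Suppose that $y,y'\in L_n$, and that for some integer $j$,
\begin{equation}\label{eq:near}
N_ny_2\in[j+\tfrac15,j+\tfrac25],\qquad N_ny_2'\in[j+\tfrac35,j+\tfrac45].
\end{equation}
At both points $\nabla u$ vanishes, and $u+(-1)^nw$ takes the same value. Hence
\begin{equation}\label{eq:sym2}
D_n(y,y')=D_n(y',y)=N_n|y-y'|^2/2.
\end{equation}

\underline{Step 2: conditions (A) and (B)}. Put $\tau_n=1/(50N_n)$. A partition as in (A) separates two consecutive blocks of $L_n$. These are at distance $1/(5N_n)$, so (A) follows from \eqref{eq:sym2}.

Let $y,y'$ lie in different components of $K_n$. If neither lies in a rung, then $|y-y'|\ge1$ and $D_g(y,y')\ge1/2$. If one lies in $L_m$, the part of the segment $[y,y']$ within distance $4^{-m}/2$ of it lies in $\Sigma_m$. Taylor's formula then gives
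\[
D_g(y,y')\ge\frac{N_m}{4}\min\{|y-y'|,4^{-m}/2\}^2.
\]
So either $D_g(y,y')\ge1/16$, or one point lies in some $L_m$ and $|y-y'|<4^{-m}/2$. In the second case the other point lies in $L_m$ or on a rail. The values of $w$ are then $j/N_m\ne j'/N_m$, and $N_m|y_2-y_2'|\ge|j-j'|-4/5\ge|j-j'|/5$. Thus
\begin{equation}\label{eq:rung}
D_g(y,y')\ge\frac{N_m}{4}|y-y'|^2\ge\frac{|j-j'|^2}{100N_m}.
\end{equation}
In both cases $D_g(y,y')\ge|w(y)-w(y')|/100$, and therefore $D_n(y,y')\ge D_g(y,y')/2$.

If $D_n(y,y')\le\tau_n$, then $D_g(y,y')\le1/(25N_n)<1/16$, so \eqref{eq:rung} applies. It gives $N_n\le4N_m$, hence $m=n$, and then $|y-y'|\le2/(5N_n)$. This forces $y,y'\in L_n$ and \eqref{eq:near}, possibly with $y,y'$ exchanged. Now \eqref{eq:sym2} gives (B).

Lemma \ref{lem:osc} yields an example with $\calY$ compact. Exchanging the marginals transposes $\pi_\eps$ and preserves \eqref{eq:osc}, which gives an example with $\calX$ compact. \qed

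\subsection{Proof of Proposition \ref{prop:full}}
Suppose that $\calY$ is unbounded; the other case is the same with $h(0)$ in place of $h(1)$. Assume that a full LDP holds along $\eps_k$ with some rate function $I$.

The set $\calK=\{\omega\in E_0:\|\omega\|_H\le1\}$ is closed, and $R^{\eps,0}(\calK)=0$ for every $\eps$. If $h^\circ\notin\calK$, take a closed ball $B'$ around $h^\circ$ that misses $\calK$. The lower bound for $\R^{2d}\times\mathrm{int}(B')$, together with (F2) and (F5), gives $I(h)\ge1/2$.

Since $m_n=\mu_1(\{|y|\ge n\})>0$, we can choose $k_n\uparrow\infty$ with $\eps_{k_n}\log m_n\to0$. Then choose $\delta_n>0$ with $R^{\eps_{k_n},0}(\{\dist(\cdot,\calK)\ge\delta_n\})\ge1/2$. The set
\[
A=\bigcup_{n\ge1}\big\{h\in E:|h(1)|\ge n,\ \dist(h^\circ,\calK)\ge\delta_n\big\}
\]
is a locally finite union of closed sets, so it is closed. We have $\inf_AI\ge1/2$. But (F2) gives $P^{\eps_{k_n}}(A)\ge m_n/2$, which contradicts \eqref{eq:upper}. \qed

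\subsection{Proof of Corollary \ref{cor}}
Let $\Phi_\eps=c-\varphi_\eps-\psi_\eps$ on the compact set $\calX\times\calY$. The marginal constraints give $\varphi_\eps(x)=-\eps\log\int e^{(\psi_\eps(y)-c(x,y))/\eps}\,d\mu_1(y)$, and a similar formula for $\psi_\eps$. So the $\Phi_\eps$ are Lipschitz, uniformly in $\eps$. They are also uniformly bounded, since $\int e^{-\Phi_\eps/\eps}\,d(\mu_0\otimes\mu_1)=1$ implies $\min\Phi_\eps\le0\le\max\Phi_\eps$.

If $\Phi_{\eps_k}$ converges uniformly, Laplace's method shows that $\pi_{\eps_k}$ satisfies an LDP with the limit as rate function. In the setting of Theorem \ref{thm:main}(b) the limit must be $\Phi_*$, and the Arzel\`a--Ascoli theorem gives convergence of the whole family. For the marginals of Theorem \ref{thm:fail}(a), uniform convergence would contradict \eqref{eq:osc}.

If $d\le2$ and one support is connected, then for any two slacks $\calR$ is an interval. It is null by Lemma \ref{lem:diff}(iii), so the slacks coincide. Finally, if the marginals of Theorem \ref{thm:fail}(a) had a unique OT potential, there would be only one slack, and Theorem \ref{thm:sub} would give an LDP along every sequence. \qed

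\end{document}
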